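\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\N{\mathbb N}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\cF{\mathcal F}\def\cW{\mathcal W}\def\cR{\mathcal R}
\def\cG{\mathcal G}\def\cD{\mathcal D}
\def\vep{\varepsilon}\def\rmin{r_{\min}}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimA}{dim_A}
\DeclareMathOperator{\dimP}{dim_P}
\DeclareMathOperator{\dimB}{dim_B}
\DeclareMathOperator{\udimB}{\overline{dim}_B}
\DeclareMathOperator{\ldimB}{\underline{dim}_B}
\DeclareMathOperator{\dist}{dist}
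\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Exceptional directions for visible parts]{Exceptional directions for
visible parts of self-similar sets with finite rotation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 28A80; secondary 28D20, 37A05.}
\keywords{Visible part, Assouad dimension, self-similar set}

\begin{abstract}
For self-similar sets in $\R^d$ with a finite rotation group and the weak
separation condition, J\"arvenp\"a\"a, J\"arvenp\"a\"a, Suomala and Wu bounded
the Assouad dimension of a visible part by the maximum of $d-1$ and the
dimensions of certain penetrable parts. We sharpen this bound and locate the
directions in which the second term is needed. If the projection has interior
points, then the visible part is $(d-1)$-dimensional, unless the direction
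lies in an explicit countable union of great spheres or in a set of packing
dimension at most $d-3$. The latter set is empty for algebraic or commensurable
contraction ratios. The great spheres cannot be omitted when $d\ge3$: along one
of them, visible parts may have dimension arbitrarily close to $d$.
\end{abstract}

\maketitle

\section{Introduction}

A point of a compact set $K\subset\R^d$ is visible from a hyperplane if no
other point of $K$ lies on the perpendicular segment joining it to the
hyperplane. The visible points project onto the whole projection of $K$, so
they form a set of dimension at least $d-1$ whenever this projection has
interior points. We ask when the dimension can be larger.

The visible part conjecture, which grew out of \cite{JJMO}, predicted that the
Hausdorff dimension is at most $d-1$ in almost every direction. Some
directions have to be excluded, by an example of Davies and Fast \cite{DF}.
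After general upper bounds due to Orponen \cite{O1} and D\k{a}browski \cite{D},
Orponen and Rutar \cite{OR} obtained the bound $\frac32$ in the plane, and
Orponen \cite{O2} disproved the conjecture by showing that this bound is sharp.
He, Jian and Liang \cite{HJL} deduced the bound $d-\frac12$ in $\R^d$. For
Ahlfors regular sets, see \cite{D,LT}.

For self-similar sets, one can hope to treat a prescribed direction. Planar
results of this kind are proved in \cite{JJMO} for connected sets without
rotations, and by Falconer and Fraser \cite{FF} for sets satisfying the convex
open set condition whose projections are intervals. Rossi \cite{R} treats
self-affine sets. The work closest to ours is that of J\"arvenp\"a\"a,
J\"arvenp\"a\"a, Suomala and Wu \cite{JJSW}. For a self-similar set with a finite
rotation group $G$ and the weak separation condition, their main theorem states
that, in every direction $\theta$,
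\begin{equation}\label{old}
\dimA V_{\theta,y}(K)\le\max\bigl\{d-1,\ \max_{g\in G}\dimH\Pen_{g\theta}(K)\bigr\}.
\end{equation}
Here $V_{\theta,y}(K)$ is the visible part, and the penetrable part
$\Pen_\theta(K)$ is the part of $K$ lying over the boundary of the projection.
The bound is nontrivial only if the projection has interior points. The natural
question is whether the dimension is then always $d-1$.

In this paper, we answer this question. Theorem~\ref{main} replaces the
penetrable part in \eqref{old} by a subset determined by a subspace containing
$\theta$, and it places strong arithmetic restrictions on this subspace. It
follows (Corollary~\ref{cor}) that the answer is positive outside an explicit
countable union of great spheres and a set of packing dimension at most $d-3$.
Only the great spheres remain if the contraction ratios are algebraic or
commensurable. On the other hand, for every $d\ge3$ the answer can be negative
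for all but countably many directions of a great $(d-2)$-sphere
(Theorem~\ref{sharp}). The examples are given in Section~\ref{examples}, where
we also show that the Sierpi\'nski pyramid has visible parts of full Hausdorff
dimension $\log_25$.

We do not use dimension conservation, on which \cite{JJSW} is based. Instead, we
perturb the distant past of a typical visible code and show that the resulting
displacements fill out a linear subspace. Several ingredients have precedents.
Lemma~\ref{measure} follows the thermodynamic approach to sub-self-similar sets
\cite{F}. Adding up small displacements to produce lines is an idea from
\cite{FHOR,G}. The comparison of fine-scale entropy with the size of a sumset,
by means of independent copies, is used in the recent solution of the exact
overlaps problem \cite{OAI}. We prove one version of it in Lemma~\ref{entropy}
and quote another as Theorem~\ref{pairs}. The conditioning on block types in
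Lemma~\ref{codimone} comes from \cite{GSSY,OAI}, and the covering argument in
Corollary~\ref{cor} is in the spirit of \cite{H}. A lattice mechanism related
to that of Section~\ref{examples} appears in \cite{Ra}.

\section{Results}\label{results}

Throughout this section, $d\ge2$ and $K\subset\R^d$ is the attractor of a finite
family $\cF=\{f_i(x)=r_iO_ix+t_i\}_{i\in\Lambda}$, where $0<r_i<1$ and the
orthogonal maps $O_i$ generate a \emph{finite} group $G$. For a word $w$, we
denote by $f_w$ the corresponding composition and by $r_wO_w$ its linear part.
Put $\rmin=\min_ir_i$. We assume the \emph{weak separation condition}: the maps
$f_w^{-1}\circ f_{w'}$ that differ from the identity do not accumulate at the
identity. The ratios are called \emph{commensurable} if they are integer powers
of a single number.

For $\theta\in S^{d-1}$, let $\langle\theta\rangle$ be the line spanned by
$\theta$ and let $P_\theta$ be the orthogonal projection onto $\theta^\perp$.
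Interiors of projections are taken in $\theta^\perp$. For
$y\in\langle\theta\rangle$ with $(y+\theta^\perp)\cap K=\emptyset$, the
\emph{visible part} is
\[
V_{\theta,y}(K)=\{x\in K\mid[x,y+P_\theta x]\cap K=\{x\}\}.
\]
Only such $y$ are considered below. For a compact set $F$ and a linear subspace
$U\ni\theta$, define
\begin{equation}\label{pen}
\Pen_{\theta,U}(F)=\{x\in F\mid P_\theta(x+U)\cap\Int P_\theta(F)=\emptyset\}.
\end{equation}
For $U=\langle\theta\rangle$, this is the penetrable part $\Pen_\theta(F)$ of
\cite{JJSW}. It decreases as $U$ grows, and it is empty if $U=\R^d$ and
$P_\theta(F)$ has interior points. Hausdorff, packing, box counting and Assouad
dimensions are denoted by $\dimH$, $\dimP$, $\dimB$ and $\dimA$.

\begin{definition}
Let $\cR_n$ be the family of subspaces spanned by subsets of
\[
D_n=\{g(f_w(0)-f_{w'}(0))\mid g\in G,\ w,w'\in\Lambda^n,\ r_wO_w=r_{w'}O_{w'}\}.
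\]
A subspace $U$ is \emph{resonant} if it belongs to some $\cR_n$. It is
\emph{almost resonant} if, for every $L>0$ and all sufficiently large $n$, there
is $R\in\cR_n$ with $\dim R=\dim U$ and $\|\Pi_R-\Pi_U\|\le e^{-Ln}$. Here
$\Pi_U$ is the orthogonal projection onto $U$.
\end{definition}

The following is our main theorem.

\begin{theorem}\label{main}
Suppose that $\dimA V_{\theta,y}(K)>d-1$. Then there is an almost resonant
subspace $U\ni\theta$ such that
\begin{equation}\label{new}
\dimA V_{\theta,y}(K)\le\max_{g\in G}\dimH\Pen_{g\theta,gU}(K).
\end{equation}
Moreover, $U$ is resonant and $\dim U\ge2$ in each of the following cases:
\begin{itemize}
\item[(a)] the ratios $r_i$ are all algebraic, or they are commensurable;
\item[(b)] $\dim U=d-1$ and $\Int P_\theta(K)\ne\emptyset$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{main} implies \eqref{old}, and it can be strictly better. In
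\cite[Example~3.1]{JJSW}, the right hand side of \eqref{old} exceeds $1$ in the
coordinate directions, whereas the next corollary gives the correct value $1$.
\end{remark}

Let $E$ be the set of directions $\theta$ such that
$\Int P_\theta(K)\ne\emptyset$ and $\dimA V_{\theta,y}(K)>d-1$ for some $y$. If
$\Int P_\theta(K)\ne\emptyset$ and $\theta\notin E$, then
\[
\dimH V_{\theta,y}(K)=\dimA V_{\theta,y}(K)=d-1\quad\text{for all }y.
\]
Let $\Gamma$ be the set of directions lying in a proper resonant subspace. It is
a countable union of great spheres of dimension at most $d-2$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $d=2$, then $E=\emptyset$. If $d\ge3$, then
$\dimP(E\setminus\Gamma)\le d-3$. In particular, $E$ has $\sigma$-finite
$(d-2)$-dimensional Hausdorff measure.
\item If the ratios are algebraic or commensurable, then $E\subset\Gamma$. If,
in addition, $d=3$ and each $\Int P_{g\theta}(K)$ has finitely many components,
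then $\theta\notin E$.
\end{enumerate}
\end{corollary}

For instance, if $\cF$ has rational coefficients, no direction with rationally
independent coordinates belongs to $E$.

\begin{proof}
Let $\theta\in E$ and take $U$ from Theorem~\ref{main}. Since $G$ is finite,
each of its elements equals some $O_w$. Hence every set $g(f_w(K))$ contains a
homothetic copy of $K$, and so each $P_{g\theta}(K)$ is the closure of its
interior. By \eqref{new}, $U\ne\R^d$. For $d=2$, this contradicts case (b).

Let $d\ge3$ and $\theta\notin\Gamma$. Then $\dim U\le d-2$ by case (b). Fix $L$,
and let $E_n$ be the set of directions within distance $e^{-Ln}$ of some
$R\in\cR_n$ with $\dim R\le d-2$. Then
$E\setminus\Gamma\subset\bigcup_m\bigcap_{n\ge m}E_n$. We have
$\#\cR_n\le e^{cn}$ with $c$ depending only on $\cF$, so $E_n$ is covered by
$O(e^{cn+(d-3)Ln})$ balls of radius $e^{-Ln}$. Thus
$\udimB\bigcap_{n\ge m}E_n\le d-3+c/L$. Letting $L\to\infty$ proves (1).

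The first claim of (2) follows from case (a). For the second, note that $U$
would be a plane. The projection of $\Int P_{g\theta}(K)$ to the line
$(gU)^\perp$ is a finite union of intervals, and it is dense in the projection
of $K$. Hence $\Pen_{g\theta,gU}(K)$ lies in finitely many planes, contradicting
\eqref{new}.
\end{proof}

Our second theorem, proved in Section~\ref{examples}, shows that $E$ can have
positive $(d-2)$-dimensional measure.

\begin{theorem}\label{sharp}
Let $d\ge3$ and $0<\vep<1$. There are a number $s>d-\vep$ and a self-similar
set $K\subset\R^d$ with nonempty interior, generated by rational homotheties
with a common ratio and satisfying the weak separation condition, such that
\[
\dimB V_{\theta,y}(K)=\dimA V_{\theta,y}(K)=\dimH\Pen_\theta(K)=s
\]
for all but countably many $\theta\in S^{d-2}\times\{0\}$ and all $y$. For a
residual set of these directions, also $\dimH V_{\theta,y}(K)=s$.
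\end{theorem}

We prepare for the proof of Theorem~\ref{main} by removing the rotations. Fix
$\theta$, and write $K_g=g(K)$ and
\[
V_\theta(F)=\{x\in F\mid x-\lambda\theta\notin F\text{ for all }\lambda>0\}.
\]
Consider the directed graph on $G$ with an edge $(g,i)$ from $g$ to $gO_i$ for
every $i\in\Lambda$. Attach to this edge the homothety $x\mapsto r_ix+g(t_i)$.
For a path $u$, let $\phi_u(x)=r_ux+x_u$ be the composition of its homotheties.
If $u$ leads from $g$ to $g'$ and spells the word $w$, then
$\phi_u\circ g'=g\circ f_w$. So the points $x_u=g(f_w(0))$ form a bounded set,
$\phi_u(K_{g'})=g(f_w(K))\subset K_g$, and
\begin{equation}\label{subself}
V_\theta(K_g)\cap\phi_u(K_{g'})\subset\phi_u(V_\theta(K_{g'})).
\end{equation}
We call $u$ \emph{visible} if the left hand side of \eqref{subself} is nonempty.

Write $u\sim v$ if the paths $u$ and $v$ have the same length, initial vertex,
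terminal vertex and ratio. The paths of length $n$ fall into at most
$(\#G)^2(n+1)^{\#\Lambda}$ \emph{classes} of this relation. Call $u$
\emph{reduced} if it is lexicographically first among the paths $v\sim u$ with
$x_v=x_u$. Let $\cW$ be the set of visible reduced paths, and let $\cW_n$ consist
of those of length $n$. Subpaths of reduced paths are reduced, and subpaths of
visible paths are visible by \eqref{subself}. Thus $\cW$ is closed under taking
subpaths. By weak separation, there is $c_0>0$ such that
\begin{equation}\label{sep}
|x_u-x_v|\ge c_0r_u\quad\text{for distinct }u,v\in\cW\text{ with }u\sim v.
\end{equation}

Let $\sigma$ be the left shift on bi-infinite paths
$\omega=(\omega_n)_{n\in\Z}$, and put $\omega|_n=\omega_1\cdots\omega_n$. Set
\[
s=\max_{g\in G}\udimB V_\theta(K_g).
\]

\begin{lemma}\label{measure}
We have $\dimA V_\theta(K_g)\le s$ for all $g\in G$. If $s>0$, there is an
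ergodic $\sigma$-invariant probability measure $\mu$ such that all finite
subpaths of $\mu$-almost every $\omega$ belong to $\cW$, and $h\ge s\chi$. Here
$h$ is the entropy of $\mu$ and $\chi=-\int\log r_{\omega_1}\,d\mu$.
\end{lemma}

\begin{proof}
By weak separation, there is $M$ such that every subset of $K$ of diameter at
most $R\le1$ is covered by $M$ sets $f_w(K)$ with $r_w\le R$, see \cite{Z} or
\cite[Remark~2.2]{JJSW}. By \eqref{subself}, a subset of $V_\theta(K_g)$ of
diameter at most $R$ is therefore covered by $O_\vep((R/r)^{s+\vep})$ balls of
radius $r<R$. This is the first claim.

Put $Z_n(t)=\sum_{u\in\cW_n}r_u^t$. This sequence is submultiplicative, so
$Z_n(t)<1$ for one $n$ implies $\sum_{u\in\cW}r_u^t<\infty$. In that case only
$O(r^{-t})$ paths in $\cW$ satisfy $\rmin r<r_u\le r$. The corresponding pieces
cover the sets $V_\theta(K_g)$, whence $s\le t$. By continuity, $Z_n(s)\ge1$ for
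all $n$.

For $n\ge2$, form the graph with vertex set $\cW_{n-1}$ in which each
$u\in\cW_n$ is an edge from its prefix to its suffix. Give this edge the weight
$r^s$, where $r$ is the ratio of the last letter of $u$. As $Z_m(s)\ge1$ for all
$m$, the weighted adjacency matrix has spectral radius at least $1$. Take the
Perron--Frobenius Markov measure of an irreducible component with maximal
spectral radius. For this measure, $h-s\chi$ is the logarithm of the spectral
radius, so it is nonnegative. Since entropy is upper semicontinuous, a weak
limit point of these measures as $n\to\infty$ also has $h\ge s\chi$. It gives no
mass to paths outside $\cW$. A suitable ergodic component has the required
properties.
\end{proof}

From now on, assume that $s>d-1$. Fix $\mu$ as in Lemma~\ref{measure} and a
number $\beta$ with
\begin{equation}\label{beta}
\beta>\chi\quad\text{and}\quad h>(d-1)\beta.
\end{equation}
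For a path $u$, let $\Delta(u)=\{(x_v-x_u)/r_u\mid v\sim u\}$. Here $v$ need not
belong to $\cW$. We have $0\in\Delta(u)$ and, since $x_{vv'}=x_v+r_vx_{v'}$,
\begin{equation}\label{add}
r_{u'}^{-1}\Delta(u)+\Delta(u')\subset\Delta(uu').
\end{equation}
Put $\rho_a(\omega)=r_{\omega_{-a+1}}\cdots r_{\omega_0}$ and
$\R_+=[0,\infty)$, and define
\begin{gather*}
T_0(\omega)=\bigcup_{b\ge1}\Delta(\omega_{-b+1}\cdots\omega_0),\qquad
T_a(\omega)=\rho_a(\omega)^{-1}T_0(\sigma^{-a}\omega),\\
C_a(\omega)=\overline{T_a(\omega)+\R_+\theta},\qquad
C(\omega)=\bigcap_{a\ge0}C_a(\omega).
\end{gather*}
Thus $T_a(\omega)$ consists of the displacements, measured at the scale of time
$0$, caused by changing $\omega$ at times up to $-a$. By \eqref{add}, these sets
decrease in $a$, and for each $t\in T_a(\omega)$ there is $b$ with
$t+T_b(\omega)\subset T_a(\omega)$. Consequently,
\begin{equation}\label{absorb}
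C_a(\omega)+C(\omega)\subset C_a(\omega)\quad\text{for all }a\ge0.
\end{equation}

\begin{lemma}\label{subspace}
There is a linear subspace $U\ni\theta$ such that $C(\omega)=U$ for
$\mu$-almost all $\omega$.
\end{lemma}

\begin{proof}
The set $C(\omega)$ is closed and contains $\R_+\theta$. It is closed under
addition by \eqref{absorb}, and $C(\sigma^{-n}\omega)=\rho_n(\omega)C(\omega)$.
For $z\in C(\omega)$ and $\lambda\ge0$, the points
$\rho_n\lfloor\lambda/\rho_n\rfloor z\in\rho_nC(\omega)$ converge to $\lambda z$.
Hence, for all $x\in\R^d$,
\[
\lim_{n\to\infty}\dist(x,C(\sigma^{-n}\omega))=\dist(x,\R_+C(\omega)).
\]
The function $\dist(x,C(\omega))=\sup_a\dist(x,C_a(\omega))$ is measurable. By
Poincar\'e recurrence, it equals the above limit almost everywhere, and by
ergodicity it is almost everywhere constant. Letting $x$ range over $\Q^d$, we
see that $C(\omega)$ almost surely equals a fixed closed convex cone $U$. It
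remains to prove that $U=-U$.

Fix a unit vector $\zeta\in U$ and numbers $\vep,M>0$. We claim that almost
surely some $t\in T_0(\omega)$ satisfies
\begin{equation}\label{tube}
|P_\zeta t|\le\vep\quad\text{and}\quad t\cdot\zeta\le-M.
\end{equation}
Let $B_n$ be the set of $u\in\cW_n$ such that $r_u\ge e^{-\beta n}$ and no
$t\in\Delta(u)$ satisfies \eqref{tube}. For a class with ratio $r$, cover the
points $x_u$ by $O(r^{-(d-1)})$ tubes parallel to $\zeta$ whose cross sections
have diameter $\vep r$. Two elements $u,v\in B_n$ of this class in the same tube
satisfy $|(x_u-x_v)\cdot\zeta|<Mr$. By \eqref{sep}, each tube thus contains
$O(1)$ of them, and so $\#B_n\le e^{(d-1)\beta n+o(n)}$. By \eqref{beta} and the
theorems of Shannon--McMillan--Breiman and Birkhoff, the probability that
$\omega_{-n+1}\cdots\omega_0$ lies in $B_n$ or has ratio less than
$e^{-\beta n}$ tends to zero. This proves the claim.

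Since $\vep$ and $M$ are arbitrary and $\mu$ is invariant, the claim also holds
with $T_a(\omega)$ in place of $T_0(\omega)$. Take $t\in T_a(\omega)$ satisfying
\eqref{tube} with $M=1$. By \eqref{absorb},
\[
-\zeta+P_\zeta t=t+(-1-t\cdot\zeta)\zeta\in C_a(\omega).
\]
Letting $\vep\to0$ gives $-\zeta\in C_a(\omega)$ for all $a$, so $-\zeta\in U$.
\end{proof}

Let $g(\omega)$ be the initial vertex of $\omega_1$, and let
$\pi(\omega)=\lim_nx_{\omega|_n}\in K_{g(\omega)}$.

\begin{lemma}\label{shadow}
For $\mu$-almost all $\omega$,
\begin{equation}\label{miss}
P_\theta(\pi(\omega)-w)\notin\Int P_\theta(K_{g(\omega)})
\quad\text{for all }w\in T_0(\omega)+U.
\end{equation}
Moreover, $s\le\max_{g\in G}\dimH\Pen_{\theta,U}(K_g)$.
\end{lemma}

\begin{proof}
Suppose that $C(\omega)=U$ and that \eqref{miss} fails for $w$. Write
$x=\pi(\omega)$ and $g=g(\omega)$. By \eqref{absorb}, $w-L\theta\in C_0(\omega)$
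for every $L$. Taking $L$ large and approximating, we find $t\in T_0(\omega)$
with
\[
P_\theta(x-t)\in\Int P_\theta(K_g)\quad\text{and}\quad t\cdot\theta<-\diam K.
\]
Write $t=(x_v-x_u)/r_u$, where $v\sim u=\omega_{-b+1}\cdots\omega_0$. For every
$x'\in K_g$ close enough to $x$, there are $z\in K_g$ and $\lambda\in\R$ with
$z+t=x'-\lambda\theta$, and the bound on $t\cdot\theta$ forces $\lambda>0$. Then
$\phi_v(z)=\phi_u(x')-r_u\lambda\theta$, so the point $\phi_v(z)$ hides
$\phi_u(x')$. Hence the path $u\omega_1\cdots\omega_n$ is not visible for large
$n$. This has probability zero, which proves \eqref{miss}.

In particular, $\pi(\omega)\in\Pen_{\theta,U}(K_{g(\omega)})$ almost surely. Let
$\vep>0$. Choose a set $\Omega'$ of positive measure on which this inclusion
holds, $g(\omega)=g$ is constant and, for all $n$ beyond a fixed index,
\[
\omega|_n\in\cW,\qquad\mu[\omega|_n]\le e^{-(h-\vep)n},\qquad
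r_{\omega|_n}\ge e^{-(\chi+\vep)n}.
\]
Let $B$ be a ball of radius $e^{-(\chi+\vep)n}$. By \eqref{sep}, each class
contains $O(1)$ paths $\omega|_n$ with $\omega\in\Omega'\cap\pi^{-1}(B)$. Thus
$\mu(\Omega'\cap\pi^{-1}(B))\le e^{-(h-\vep)n+o(n)}$. The mass distribution
principle gives $\dimH\Pen_{\theta,U}(K_g)\ge(h-\vep)/(\chi+\vep)$. Let
$\vep\to0$ and recall that $h\ge s\chi$.
\end{proof}

It remains to identify $U$. Put $k=\dim U$, and let $Q$ be the orthogonal
projection onto $U^\perp$. We first show that old displacements transversal to
$U$ rarely have a prescribed size. For $0<\delta<1$, let
$m(\delta)=m(\delta,\omega)$ be the least $m$ with $r_{\omega|_m}\le\delta$.

\begin{lemma}\label{rare}
For every compact set $A\subset U^\perp\setminus\{0\}$,
\[
\eta_a(A):=\sup_{0<\delta<1}
\mu\{\omega\mid QT_a(\sigma^{m(\delta)}\omega)\cap A\ne\emptyset\}\to0
\quad\text{as }a\to\infty.
\]
\end{lemma}

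\begin{proof}
The sets $\Omega_a=\{\omega\mid QT_a(\omega)\cap A\ne\emptyset\}$ decrease.
Almost surely $QT_a(\omega)\subset T_a(\omega)+U\subset C_a(\omega)$, and the
decreasing compact sets $C_a(\omega)\cap A$ have empty intersection. Hence
$\mu(\Omega_a)\to0$. By invariance,
\[
\mu\{\omega\mid\sigma^{m(\delta)}\omega\in\Omega_a\}
\le\sum_{m\ge1}\mu\{\omega\in\Omega_a\mid\rmin\delta<\rho_m(\omega)\le\delta\}.
\]
Each $\omega$ is counted a bounded number of times, independently of $\delta$.
So the sum is $O(\mu(\Omega_a))$.
\end{proof}

Given $n$, regard $u=\omega|_n$ as a random element of $\cW_n$. Its Shannon
entropy satisfies $H(u)\ge hn$. For $j\ge0$, put $\delta_j=2^{-j}e^{-\beta n}$,
and join $v,v'\in\cW_n$ whenever $v\sim v'$ and $|Q(x_v-x_{v'})|\le\delta_j$. Let
$Y_j$ be the connected component of $u$ in this graph. The sets $Y_j$ decrease,
and for large $j$ they equal
\[
Y_\infty=\{v\in\cW_n\mid v\sim u,\ Qx_v=Qx_u\}.
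\]
Set $\kappa=h-(d-k)\beta$. By \eqref{beta}, $\kappa>(k-1)\chi$.

\begin{lemma}\label{entropy}
For every $L\in\N$, we have $H(u\mid Y_{Ln})\ge\kappa n-o(n)$ as $n\to\infty$.
If the ratios are algebraic or commensurable, then
$H(u\mid Y_\infty)\ge\kappa n-o(n)$.
\end{lemma}

\begin{proof}
The class of $u$ and a grid cube of diameter $\delta_0$ in $U^\perp$ containing
$Qx_u$ determine $Y_0$. So $H(Y_0)\le(d-k)\beta n+o(n)$, and it suffices to show
that $H(Y_l\mid Y_0)=o(n)$ for $l=Ln$ and $l=\infty$, respectively.

Fix $J\in\N$. Call $Y_j$ \emph{small} if $\{Qx_v\mid v\in Y_j\}$ has diameter at
most $\delta_j/(4J)$. If $Y_j$ is not small, then following a chain from $u$ we
find $v\sim u$ with
\[
\delta_j/(8J)<|Q(x_v-x_u)|\le2\delta_j.
\]
Suppose also that $r_u\rmin^a>e^{-\beta n}$. Then $m=m(\delta_j)>n+a$. The vector
$(x_v-x_u)/r_{\omega|_m}$ belongs to
$T_{m-n}(\sigma^m\omega)\subset T_a(\sigma^m\omega)$, and $Q$ maps it into
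$A=\{z\in U^\perp\mid1/(8J)\le|z|\le2/\rmin\}$. Choose $a$ with
$\eta_a(A)<1/(4J)$. As $\beta>\chi$, the probability that
$r_u\rmin^a\le e^{-\beta n}$ tends to zero. Thus, for all large $n$,
\begin{equation}\label{small}
\mu\{Y_j\text{ is not small}\}\le1/(2J)\quad\text{for every }j\ge0.
\end{equation}

Let $u^1,\dots,u^J$ be independent copies of $u$, with components
$\mathbf Y_j=(Y_j^1,\dots,Y_j^J)$. Put $S=\sum_iQx_{u^i}$. Let $l\in\N$, and let
$S'$ be a function of $S$ with $|S-S'|\le\delta_l/8$. Fix $j<l$, an index $i$,
and a value of $\mathbf Y_j$ whose entries, except possibly the $i$th, are small.
For two outcomes with this value of $\mathbf Y_j$ and the same $S'$, the paths
$u^i$ are equivalent and the points $Qx_{u^i}$ differ by at most
$\delta_l/4+\delta_j/4\le\delta_{j+1}$. So in this case $S'$ determines
$Y^i_{j+1}$. For the other values of $\mathbf Y_j$, we drop the conditioning on
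$S'$. Independence and \eqref{small} then give
\[
H(Y_{j+1}^i\mid\mathbf Y_j,S')\le\tfrac12H(Y_{j+1}\mid Y_j).
\]
Summing over $i$ and $j<l$, we obtain by the chain rule
\[
JH(Y_l\mid Y_0)\le H(S')+H(\mathbf Y_l\mid\mathbf Y_0,S')
\le H(S')+\tfrac J2H(Y_l\mid Y_0),
\]
that is,
\begin{equation}\label{tensor}
H(Y_l\mid Y_0)\le2H(S')/J.
\end{equation}

For $l=Ln$, round $S$ to a grid, so that $H(S')\le d(L\log2+\beta)n+O_J(1)$. As
$J$ is arbitrary, \eqref{tensor} proves the first claim.

For the second, take $S'=S$ and $l$ so large that $Y_l=Y_\infty$. It is enough to
show that $\sum_ix_{u^i}$ has at most $(J+1)^{cn}$ values, with $c$ independent
of $J$ and $n$. If all ratios are powers of $\lambda\in(0,1)$, then $x_u$ is a
polynomial in $\lambda$ of degree $O(n)$ with coefficients in
$\{0\}\cup\{g(t_i)\mid g\in G,i\in\Lambda\}$. Each coefficient of the sum has at
most $(J+1)^{\#G\#\Lambda}$ values, which gives the bound.

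If the ratios are algebraic, write $x_u=\sum_{g,i}\alpha_{g,i}\,g(t_i)$. Each
$\alpha_{g,i}$ is a sum of at most $n$ products of fewer than $n$ ratios. Fix a
$\Q$-basis, containing $1$, of the number field generated by the ratios. Let $q$
be a common denominator of the matrices of multiplication by the $r_i$. Then
$q^n\alpha_{g,i}$ has integer coordinates of size $e^{O(n)}$. So the sum has at
most $J^{O(1)}e^{O(n)}$ values, as required.
\end{proof}

For case (b), and only there, we use the finite-law pair bound of
\cite[Section~3]{OAI}. Let $\nu$ be a probability measure on $\R$ with finite
support $F$. Write $JF$ for the $J$-fold sumset of $F$, and $H_\rho(\nu)$ for the
entropy of $\nu$ with respect to the intervals $[j\rho,(j+1)\rho)$, $j\in\Z$. For
$\ell\in\Z$, let $c_\ell(\nu)$ be the largest mass of a measure $\nu'\le\nu$ that
is a nonnegative combination of uniform measures on pairs $\{z,z'\}$ with
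$2^{-\ell}\le|z-z'|<2^{1-\ell}$.

\begin{theorem}[\cite{OAI}]\label{pairs}
For every $J\in\N$ there is $M_J<\infty$ such that, for all $\nu$ as above and
all $\rho>0$,
\[
J\bigl(H(\nu)-H_\rho(\nu)\bigr)\le\log\#(JF)
+M_J\sum_{\ell:\,2^{-\ell}\le2\rho}c_\ell(\nu).
\]
\end{theorem}

\begin{lemma}\label{codimone}
If $k=d-1$ and $\Int P_\theta(K)\ne\emptyset$, then
$\limsup_{n\to\infty}\frac1nH(u\mid Y_\infty)\ge\kappa$.
\end{lemma}

\begin{proof}
Identify $U^\perp$ with $\R$. Every $K_g$ contains a homothetic copy of $K$, so
there is $\gamma>0$ such that each set $Q(\Int P_\theta(K_g))\subset Q(K_g)$
contains an interval of length $\gamma$. By \eqref{miss}, almost surely and for
all $m$,
\begin{equation}\label{gap}
QT_0(\sigma^m\omega)\text{ misses a subinterval of }[-\diam K,\diam K]
\text{ of length }\gamma.
\end{equation}
Put $B=4/(\gamma\rmin)$, $k_0=\lceil B\diam K\rceil$ and
$A=\{z\mid1/B\le|z|\le\gamma/2\}$. Given $\vep>0$, we choose integers
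$b,J,a,n,N$ in this order, each large in terms of the previous ones, with $n$ a
multiple of $b$.

Cut $\omega|_{Nn}$ into blocks $u_1,\dots,u_N$ of length $n$, and put
$\varrho_i=r_{u_1}\cdots r_{u_{i-1}}$. Call $u_i$ \emph{regular} if
$r_{u_i}\rmin^a>2Be^{-\beta n}$. The probability of this tends to $1$ as
$n\to\infty$. Say that a regular block $u_i$ \emph{moves right at level $\ell$}
if $2^{-\ell}\le2\varrho_ie^{-\beta n}$ and
\[
\varrho_iQ(x_v-x_{u_i})\in[2^{-\ell},2^{1-\ell})\quad\text{for some }v\sim u_i.
\]
Moving left is defined with the opposite sign. In either case,
$B2^{-\ell}<\varrho_ir_{u_i}\rmin^a$, so $m=m(B2^{-\ell})>in+a$. The vector
$\varrho_i(x_v-x_{u_i})/r_{\omega|_m}$ then lies in $T_a(\sigma^m\omega)$, and $Q$
maps it into $A$. By \eqref{add}, sums of such vectors over distinct blocks lie
in $T_0(\sigma^m\omega)$.

If $k_0$ blocks move right at level $\ell$, the images under $Q$ of the partial
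sums lead from $0$ to at least $\diam K$ in steps of length at most $\gamma/2$.
The same holds to the left. By \eqref{gap}, there is therefore a side to which
fewer than $k_0$ blocks move at level $\ell$. Put $\xi_\ell=0$ if no block moves
at level $\ell$, and otherwise let $\xi_\ell\in\{-1,1\}$ be such a side, chosen
by a fixed rule. Then $\mu\{\xi_\ell\ne0\}\le\eta_a(A)$. For large $N$, only the
levels $0\le\ell<cNn$ can occur, where $c=1+\log_2(1/\rmin)$.

Let $\cG$ record all the $\xi_\ell$, together with the classes of the $Nn/b$
consecutive subpaths of length $b$. As $b$ and $a$ are large,
Lemma~\ref{rare} gives $H(\cG)\le\vep Nn$. Hence
\begin{equation}\label{lower}
\sum_{i=1}^NH(u_i\mid\cG)\ge H(\omega|_{Nn})-H(\cG)\ge(h-\vep)Nn.
\end{equation}
Note that $\cG$ determines $\varrho_i$, the class of $u_i$, and whether $u_i$ is
regular.

Let $\nu_i$ be the conditional law of $\varrho_iQx_{u_i}$ given $\cG$, and let $F$
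be its support. Given $\cG$, the point $x_{u_i}$ is a linear combination, with
fixed coefficients, of $n/b$ points $x_v$ with $v$ of length $b$. Therefore
$\log\#(JF)\le O_b(n\log(J+1))$. For $\rho=\varrho_ie^{-\beta n}$, we have
$H_\rho(\nu_i)\le\beta n+O(1)$.

Suppose that $u_i$ is regular and $2^{-\ell}\le2\rho$. If $\xi_\ell=0$, then
$c_\ell(\nu_i)=0$. Otherwise, one point of each pair in the definition of
$c_\ell$ has its partner on the side $\xi_\ell$, and so
\[
c_\ell(\nu_i)\le2\,\mu\{u_i\text{ moves to the side }\xi_\ell
\text{ at level }\ell\mid\cG\}.
\]
The sum of these bounds over $i$ and $\ell$ has expectation at most
$2k_0\eta_a(A)cNn$. Apply Theorem~\ref{pairs} to the regular blocks, and the
trivial bound $H(\nu_i)=O(n)$ to the others. Our choice of parameters gives
\[
\sum_{i=1}^NH(Qx_{u_i}\mid\cG)\le(\beta+\vep)Nn+2M_Jk_0\eta_a(A)cNn
\le(\beta+2\vep)Nn.
\]
By stationarity and \eqref{lower},
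\[
NH(u\mid Y_\infty)\ge\sum_{i=1}^NH(u_i\mid Qx_{u_i},\cG)\ge(h-\beta-3\vep)Nn.
\]
Since $\kappa=h-\beta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For large $n$, each set $f_w(K)$ with $w\in\Lambda^n$ lies on one side of
$y+\theta^\perp$. So $V_{\theta,y}(K)$ is covered by finitely many homothetic
copies of the sets $V_{\pm\theta}(K_g)$. The conclusion of the theorem is the
same for $\theta$ and $-\theta$. By Lemma~\ref{measure}, we may thus assume that
$s\ge\dimA V_{\theta,y}(K)>d-1$. Let $U$ be the subspace of
Lemma~\ref{subspace}. Since
$\Pen_{\theta,U}(K_g)=g(\Pen_{g^{-1}\theta,g^{-1}U}(K))$, Lemma~\ref{shadow}
gives \eqref{new}.

Let $l\in\N\cup\{\infty\}$. Suppose that, for every value of $Y_l$, the points
$x_v$ with $v\in Y_l$ lie within distance $r_u$ of an affine $(k-1)$-plane. Then
$\#Y_l=O(r_u^{-(k-1)})$ by \eqref{sep}, and hence
\begin{equation}\label{flat}
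H(u\mid Y_l)\le(k-1)\chi n+O(1).
\end{equation}
Whenever \eqref{flat} fails, we can therefore successively select paths
$v_0,\dots,v_k$ in a single component such that the vectors
$z_i=x_{v_i}-x_{v_0}\in D_n$ satisfy
\begin{equation}\label{indep}
\dist(z_i,\operatorname{span}\{z_1,\dots,z_{i-1}\})\ge\rmin^n
\quad\text{for }i=1,\dots,k.
\end{equation}
Their span $R$ belongs to $\cR_n$ and has dimension $k$.

Recall that $\kappa>(k-1)\chi$. By Lemma~\ref{entropy}, \eqref{flat} fails for
$l=Ln$ and all large $n$. In this case $|Qz_i|\le\#\cW_n\,2^{-Ln}$. The $z_i$ are
bounded, so by \eqref{indep} and Cramer's rule, a unit vector of $R$ is a
combination of them with coefficients $O(\rmin^{-kn})$. As $\dim R=\dim U$, we get
\[
\|\Pi_R-\Pi_U\|=\|Q|_R\|\le e^{cn}2^{-Ln},
\]
with $c$ independent of $L$. Thus $U$ is almost resonant.

In cases (a) and (b), Lemmas~\ref{entropy} and~\ref{codimone} show that
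\eqref{flat} fails for $l=\infty$ and some $n$. Then $Qz_i=0$ for all $i$, so
$U=R$ is resonant. Finally, if $k=1$, then $x_{v_1}-x_{v_0}$ is a nonzero multiple
of $\theta$. One of the pieces coded by $v_0$ and $v_1$ then hides the other
completely, although both paths are visible. Hence $k\ge2$.
\end{proof}

\section{Examples}\label{examples}

In this section, $d\ge3$. The last coordinate of a point is its \emph{height},
and directions in $S^{d-2}\times\{0\}$ are \emph{horizontal}. Let $N\ge2$ be an
integer, and let $\cD\subset[0,N-1]^{d-1}\times\{0,\dots,N-1\}$ have the following
properties:
\begin{itemize}
\item elements of equal height differ by an integer vector;
\item some $z^*\in\cD$ is the only element of its height;
\item $\#\cD>N^{d-1}$.
\end{itemize}
The maps $f_z(x)=(x+z)/N$, $z\in\cD$, satisfy the open set condition with the
open unit cube. Their attractor $K_0$ has dimension $s=\log\#\cD/\log N>d-1$.

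\begin{proposition}\label{tilt}
Let $\theta$ be horizontal and let
$F_\theta=\{x\in K_0\mid(x+\langle\theta\rangle)\cap K_0=\{x\}\}$. If some ratio
$\alpha=\theta_a/\theta_b$ of coordinates of $\theta$ is irrational, then
$F_\theta$ is dense in $K_0$. If $\alpha$ is a Liouville number, then
$\dimH F_\theta=s$.
\end{proposition}

\begin{proof}
Choose integers $p_j$ and $q_j\to\infty$ with $\eta_j=|q_j\alpha-p_j|\to0$. Define
integers $n_j$ and $l_j$ by
\[
\tfrac1{4N}<N^{n_j}\eta_j\le\tfrac14,\qquad l_j=\lceil2\log_Nq_j\rceil.
\]
Passing to a subsequence, assume that $n_1\ge1$ and $n_{j+1}\ge2(n_j+l_j)$. Put
$I_j=\{n_j+1,\dots,n_j+l_j\}$.

Let $x=\sum_{i\ge1}z_iN^{-i}$, with $z_i\in\cD$. Assume that the height of $x$ is
not an $N$-adic rational, and that $z_i=z^*$ for $i\in I_j$ and all large $j$. We
claim that $x\in F_\theta$. Let $x'=\sum z_i'N^{-i}\in K_0$ lie on
$x+\langle\theta\rangle$. The two points have the same height, whose expansion is
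unique. Hence $z_i-z_i'\in\Z^d$ for all $i$, and $z_i=z_i'$ on $I_j$ for large
$j$. So each coordinate of $N^{n_j}(x-x')$ is within $N^{-l_j}\le q_j^{-2}$ of an
integer. Put $w=x_b-x_b'$, so that $|w|\le1$ and $x_a-x_a'=\alpha w$. The number
\[
N^{n_j}(q_j\alpha-p_j)w=q_jN^{n_j}(x_a-x_a')-p_jN^{n_j}(x_b-x_b')
\]
is within $O(1/q_j)$ of an integer, and its modulus is at most $\frac14$. For
large $j$, that integer must be zero, which gives $|w|/(4N)=O(1/q_j)$. Thus $w=0$
and $x'=x$, proving the claim.

Any finite word can be continued by $z^*$ on the sets $I_j$ and by a digit of a
different height elsewhere. The resulting point belongs to $F_\theta$, so
$F_\theta$ is dense.

If $\alpha$ is a Liouville number, we can take $\eta_j\le q_j^{-j}$. Then
$l_j/n_j\to0$, and $\bigcup_jI_j$ has density zero. Put $z_i=z^*$ on this union,
and choose the other digits independently and uniformly. The law of $x$ gives
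mass at most $N^{-sn+o(n)}$ to every ball of radius $N^{-n}$. In particular, it
vanishes on hyperplanes, since $s>d-1$. By the claim, it is carried by
$F_\theta$, and so $\dimH F_\theta=s$.
\end{proof}

\begin{example}
Take $N=2$ and
$\cD=(\{0,1\}^{d-1}\times\{0\})\cup\{(\frac12,\dots,\frac12,1)\}$. For $d=3$, the
set $K_0$ is the Sierpi\'nski pyramid with a square base. Since
$F_\theta\subset V_{\theta,y}(K_0)$, we have
\[
\dimH V_{\theta,y}(K_0)=\dimH K_0=\log_2(2^{d-1}+1)>d-1
\]
for every horizontal $\theta$ such that $\theta_1/\theta_2$ is a Liouville number.
Thus the dimension drop proved in \cite[Theorem~2.11]{JJSW} fails without the
assumption that the projection has interior points.
\end{example}

To obtain interior points, we insert solid slabs at heights that $K_0$ does not
use.

\begin{proof}[Proof of Theorem~\ref{sharp}]
For odd $N\ge9$, let
\[
\cD=\{(0,\dots,0,3)\}\cup\bigl(\{0,\dots,N-1\}^{d-1}\times\{5,7,\dots,N-4\}\bigr).
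\]
Then $\#\cD=1+N^{d-1}(N-7)/2$, so $s>d-\vep$ for large $N$. Put
\[
S=[0,1]^{d-1}\times\bigl([0,\tfrac2N]\cup[1-\tfrac2N,1]\bigr).
\]
To the maps $f_z$, $z\in\cD$, add all maps $x\mapsto x/N+t$ with
$t\in N^{-2}\Z^d$ that send $[0,1]^d$ into $S$. Let $K\subset[0,1]^d$ be the
attractor of the enlarged system. Compositions of $n$ maps have translation
parts in $N^{-n-1}\Z^d$, so the weak separation condition holds.

The images of $S$ under the added maps cover $S$. Indeed, as the height of $t$
runs through $0,N^{-2},\dots,N^{-1}$, the images of the lower slab cover the
heights in $[0,\frac1N]$, and those of the upper slab cover the heights in
$[\frac1N,\frac2N]$. The upper slab of $S$ is covered symmetrically. Hence
$S\subset K$ and $K=S\cup\bigcup_{z\in\cD}f_z(K)$. Iterating gives
\[
K=K_0\cup\bigcup_{w\in\cD^*}f_w(S),
\]
where $\cD^*$ is the set of finite words, including the empty one.

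The intervals $[\frac jN,\frac{j+1}N]$, $j=3,5,\dots,N-4$, are disjoint from each
other and from the heights of $S$. Therefore no point of any $f_w(S)$ has the
same height as a point of $K_0$. It follows that
$F_\theta\subset V_{\theta,y}(K)$ for all horizontal $\theta$ and all $y$.

Interior points of $K$ are not penetrable, so
$\Pen_\theta(K)\subset K_0\cup\bigcup_wf_w(\partial S)$. This set has Hausdorff
dimension $s$. If $\theta$ is horizontal and not parallel to an integer vector,
then Proposition~\ref{tilt} and Theorem~\ref{main} give
\[
s=\dimB F_\theta\le\ldimB V_{\theta,y}(K)\le\dimA V_{\theta,y}(K)
\le\dimH\Pen_\theta(K)\le s.
\]
Finally, $\theta_1/\theta_2$ is a Liouville number for a residual set of
horizontal directions. For these, $\dimH V_{\theta,y}(K)=s$ by
Proposition~\ref{tilt}.
\end{proof}

\begin{remark}
Two questions are left open. We do not know whether $E\subset\Gamma$ for
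arbitrary contraction ratios when $d\ge3$. Also, like \eqref{old}, our bound gives
no information when the projection has empty interior. In particular, we do not
know whether a planar self-similar set with a finite rotation group and the weak
separation condition can have a visible part of dimension greater than $1$ in
such a direction.
\end{remark}

\end{document}
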